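\documentclass{article}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\pmm}{\partial_m}
\newcommand{\ep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Uniqueness and optimal rates in the hard congestion limit\\ of the dissipative Aw-Rascle system}
\author{Claude}
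\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional dissipative Aw-Rascle system with a singular offset function, together with its limit, the hard congestion model. Each of them has exactly one finite energy weak solution. The data may contain vacuum and congested zones, and no entropy condition is imposed. We then find the datum for which the two solutions are farthest apart: it is a single congested block at rest. For the offset $\ep\rho^\gamma(1-\rho)^{-\beta}$ this gives the optimal rate of convergence in the $\infty$-Wasserstein distance for every $\beta>0$, with a constant independent of the data. For $\beta>1$ the rate is $(\ep t)^{1/(\beta+1)}$. Finally, for general singular viscosities and weakly convergent data, the whole family of solutions converges and the velocities converge strongly.
\end{abstract}

\section{Introduction}
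This paper is concerned with the limit $\ep\to0$ in the dissipative Aw-Rascle system
\begin{equation}\label{eq:AR}
\begin{cases}
\pt\rho+\px(\rho u)=0,\\
\pt(\rho w)+\px(\rho uw)=0,\\
\rho w=\rho u+\px\pi,
\end{cases}
\end{equation}
posed on $\T=\R/L\Z$ and closed by a law $\pi=\pi_\ep(\rho)$. Here $\rho$ is the density, $u$ the actual velocity and $w$ the desired velocity. The function $\pi_\ep$ blows up at the maximal density $1$ and tends to zero with $\ep$ at every smaller density. Two families of models have this form.

\textbf{Traffic and crowds.} Replacing the scalar offset of Aw and Rascle \cite{AR} by a gradient, $w=u+\px p_\ep(\rho)$, leads to
\begin{equation}\label{law:power}
\pi_\ep(\rho)=\int_0^\rho z\,p_\ep'(z)\,dz,\qquad p_\ep(\rho)=\ep\frac{\rho^\gamma}{(1-\rho)^\beta},\qquad\gamma\ge0,\quad\beta>0.
\end{equation}
Chaudhuri, Navoret, Perrin and Zatorska \cite{CNPZ} take $\beta>1$ and add an artificial viscosity that keeps the density positive. Their law is
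\begin{equation}\label{law:reg}
\widetilde\pi_\ep(\rho)=\pi_\ep(\rho)+\frac{\ep}{\alpha}\rho^\alpha,\qquad0<\alpha<\frac12 .
\end{equation}

\textbf{Suspensions.} For smooth solutions, \eqref{eq:AR} is the pressureless Navier-Stokes system with viscosity $\lambda_\ep(\rho)=\rho\pi_\ep'(\rho)$. The lubrication model of Lefebvre-Lepot and Maury \cite{LM} has $\lambda_\ep=\ep/(1-\rho)$, that is
\begin{equation}\label{law:lub}
\pi_\ep(\rho)=\ep\log\frac{\rho}{1-\rho}.
\end{equation}

\medskip
In each case the expected limit is the \emph{hard congestion model}. It consists of \eqref{eq:AR}, with $\pi$ now an unknown, and of the constraint
\begin{equation}\label{law:hard}
0\le\rho\le1,\qquad\pi\ge0,\qquad(1-\rho)\pi=0.
\end{equation}

The closest earlier result is the main theorem of \cite{CNPZ}. For the law \eqref{law:reg} with $\beta>1$, it gives a subsequence of smooth solutions that converges weakly to some weak solution of the hard model. The argument rests on a one-sided Lipschitz bound for $u_\ep$. It needs the artificial viscosity, smooth positive initial densities, and a uniform upper bound on $\lambda_\ep(\rho_\ep^0)\px u_\ep^0$. It neither identifies the limit nor gives a rate. The same strategy was applied to the offset $\rho^n$, $n\to\infty$, by Mehmood \cite{Me}, and to duality solutions on the line by Chaudhuri, Mehmood, Perrin and Zatorska \cite{CMPZ}; see the survey \cite{Za}.

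Solutions of the hard model were constructed directly by Perrin and Westdickenberg \cite{PW}, through a projection formula. They list the limit from the lubrication model as an open problem. The hard model is related to the constrained Euler equations, whose sticky block solutions are due to Berthelin \cite{Be} and were recently derived from particles by Perrin \cite{Pe}. Weak solutions of the constrained Euler equations are not unique, even when they dissipate energy \cite{MP}. Rates for hard congestion limits are known for first order drift-diffusion equations \cite{DDP,DMS}. We know of none for \eqref{eq:AR}.

\medskip
We prove three things. First, the soft and the hard systems are well posed in the energy class, with no entropy condition and no artificial viscosity. Second, the distance between their solutions is largest for one explicit datum, and this yields the optimal rate for \eqref{law:power} for all $\beta>0$. Third, the limit holds without extracting subsequences for all the laws above, assuming only weak convergence of the data. In particular this settles the problem stated in \cite{PW} on the torus and in the absence of an external force.

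We work in the mass coordinate, where $w$ does not depend on time and \eqref{eq:AR} becomes a gradient flow in $L^2$. The description of sticky dynamics by monotone maps, convex envelopes and differential inclusions is borrowed from \cite{BG,NS,BGSW,PW}. Uniqueness for such inclusions is classical (see also the discussion in \cite{Pe}). What we need in addition is that \emph{every} Eulerian weak solution satisfies the inclusion, which we prove in the spirit of Wagner \cite{Wa}. The rates come from a different tool, a maximum principle for the time integral of $\pi$ along trajectories. It becomes a gradient estimate because blocks of the hard solution never split.

The results are stated in Section~\ref{Sec:main}. Existence and uniqueness are proved in Section~\ref{Sec:wp}, the rates in Section~\ref{Sec:rate}, and the general convergence theorem in Section~\ref{Sec:limit}.

\section{Setting and main results}\label{Sec:main}
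A \emph{soft law} is a continuous, strictly increasing function $\pi_\ep:(0,1)\to\R$ with $\pi_\ep(1-)=+\infty$ and $\pi_\ep(0+)\in\{0,-\infty\}$. It is \emph{degenerate} if $\pi_\ep(0+)=0$, and we then set $\pi_\ep(0)=0$. Thus \eqref{law:power} and \eqref{law:reg} are degenerate and \eqref{law:lub} is not. We call \eqref{law:hard} the \emph{hard law}. A \emph{datum} is a pair $(\rho^0,w^0)$ such that
\[
0\le\rho^0\le1,\qquad0<M:=\int_\T\rho^0\,dx<L,\qquad\sqrt{\rho^0}\,w^0\in L^2(\T).
\]

\begin{df}\label{df:sol}
A \emph{finite energy solution} is a distributional solution of \eqref{eq:AR} in $(0,\infty)\times\T$ such that:
\begin{itemize}
\item $0\le\rho\le1$, $\ \sqrt\rho\,u$ and $\sqrt\rho\,w$ belong to $L^2_{loc}((0,\infty)\times\T)$, and $\pi\in L^1_{loc}((0,\infty)\times\T)$;
\item the law, soft or hard, holds almost everywhere;
\item $(\rho,\rho w)(t)\to(\rho^0,\rho^0w^0)$ in $\mathcal D'(\T)$ as $t\to0$.
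\end{itemize}
Velocities that agree $\rho$-almost everywhere are identified.
\end{df}

This class contains the smooth solutions of \cite{CNPZ}. For the hard law it contains every weak solution with $\sqrt\rho\,u$ and $\px\pi$ square integrable. Indeed $\px\pi=0$ a.e.\ on $\{\rho<1\}$, so one may take $w=u+\px\pi$.

To a solution we associate the cumulative mass $F$ and the trajectories $X$, defined for $x,m\in\R$ by
\begin{equation}\label{df:FX}
M\px F=\rho,\quad M\pt F=-\rho u,\quad F(0,x)=\frac1M\int_0^x\rho^0,\qquad X(t,m)=\inf\{x:F(t,x)>m\}.
\end{equation}
We put $U=u(t,X)$, $X^0=X(0,\cdot)$ and $W=w^0(X^0)$. The norm and the scalar product of $L^2(0,1)$ are written $\|\cdot\|$ and $\la\cdot,\cdot\ra$. For two densities of mass $M$, let $d_q(\rho,\tilde\rho)$ be the $q$-Wasserstein distance on $\T$ between $\rho/M$ and $\tilde\rho/M$. It is at most $\|X-\tilde X\|_{L^q(0,1)}$.

\begin{thm}\label{thm:wp}
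For every law, soft or hard, and every datum, there is exactly one finite energy solution. For the hard law it has the following properties.
\begin{enumerate}
\item $X(t,m)-Mm$ is the derivative of the convex envelope of $m\mapsto\int_0^m\big(X^0(z)-Mz+tW(z)\big)dz$.
\item The velocity has a representative with $\px u\le1/t$.
\item There is a Radon measure $P\ge0$ with $\pt(\rho u)+\px(\rho u^2)+\px P=0$. For every convex Lipschitz $S\in C^1(\R)$ there is a measure $\Lambda_S$ with $|\Lambda_S|\le\mathrm{Lip}(S)P$ and
\[
\pt(\rho S(u))+\px(\rho uS(u))+\px\Lambda_S\le0 .
\]
\end{enumerate}
\end{thm}

Next we compare the soft solution, which carries an index $\ep$, with the hard solution having the same datum. Assume that the law is degenerate and that
\begin{equation}\label{hyp:fs}
\int_0^{1/2}\frac{d\pi_\ep(\rho)}{\rho}<\infty .
\end{equation}
This says that the offset is bounded near vacuum, and it holds for \eqref{law:power}. We call the datum $\rho^0=\mathbf 1_{[0,M]}$, $w^0=0$ the \emph{block at rest}. Under the hard law it does not move. Under the soft law it spreads. We shall see that on a long enough torus its edges are at $-R_\ep(t)$ and $M+R_\ep(t)$ at time $t$, where $R_\ep$ is finite, nondecreasing, and depends only on the law and on $M$.

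\begin{thm}\label{thm:ext}
Let $\pi_\ep$ be a degenerate law satisfying \eqref{hyp:fs}. For every datum of mass $M$ and every $T>0$,
\begin{gather}
d_\infty(\rho_\ep(T),\rho(T))\le\|X_\ep(T)-X(T)\|_{L^\infty}\le R_\ep(T),\label{est:X}\\
\int_0^Tt\,\|U_\ep-U\|^2\,dt\le(L-M)\Big(7R_\ep(T)+2\int_0^TR_\ep(t)\frac{dt}t\Big).\label{est:U}
\end{gather}
If $2R_\ep(T)\le L-M$, both inequalities in \eqref{est:X} are equalities for the block at rest.
\end{thm}

To state the resulting rates, define for $0<\tau\le1/2$
\[
\delta_\beta(\tau)=\tau^{\frac1{\beta+1}}\ \text{ if }\beta>1,\qquad
\delta_1(\tau)=\sqrt{\tau\log(1/\tau)},\qquad
\delta_\beta(\tau)=\sqrt\tau\ \text{ if }\beta<1 .
\]

\begin{thm}\label{thm:rate}
Consider the law \eqref{law:power} and let $\ep T\le1/2$.
\begin{enumerate}
\item There is $C=C(\beta,\gamma,L)$ such that, for every datum,
\[
d_\infty(\rho_\ep(T),\rho(T))\le C\delta_\beta(\ep T),\qquad\int_0^Tt\,\|U_\ep-U\|^2dt\le C\delta_\beta(\ep T).
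\]
\item There are $c,\tau_0>0$, depending on $\beta,\gamma,L,M$, such that the following holds when $\ep T\le\tau_0$. The block at rest satisfies $d_\infty(\rho_\ep(T),\rho(T))\ge c\delta_\beta(\ep T)$. If $\beta>1$, it also satisfies $d_1(\rho_\ep(T),\rho(T))\ge c\delta_\beta(\ep T)$, and there is a datum of mass $M$, independent of $\ep$, with $\int_0^Tt\|U_\ep-U\|^2dt\ge c\delta_\beta(\ep T)$.
\item For every datum, the solution $\widetilde\rho_\ep$ associated with the law \eqref{law:reg} satisfies
\[
d_2(\widetilde\rho_\ep(T),\rho_\ep(T))\le\sqrt{\frac{2L\,\ep T}{\alpha M}} .
\]
Hence it converges in $d_2$ at the rate $\delta_\beta(\ep T)$, and this rate is optimal when $\beta>1$.
\end{enumerate}
\end{thm}

The last theorem allows general laws and data that vary with $\ep$.

\begin{thm}\label{thm:limit}
Let $\pi_\ep$ be soft laws with $\pi_\ep(z)\to0$ as $\ep\to0$ for every $z\in(0,1)$. Let $(\rho_\ep^0,w_\ep^0)$ and $(\rho^0,w^0)$ be data such that
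\[
\rho_\ep^0\rightharpoonup\rho^0,\qquad\rho_\ep^0w_\ep^0\rightharpoonup\rho^0w^0\qquad\text{weakly in }L^1(\T).
\]
Let $(\rho,u,w,\pi)$ be the hard solution with datum $(\rho^0,w^0)$, with $u$ as in Theorem~\ref{thm:wp}(2). Then the whole family of soft solutions satisfies:
\begin{enumerate}
\item $\rho_\ep(t)\rightharpoonup\rho(t)$ weakly-$*$ in $L^\infty(\T)$, uniformly for $t$ in bounded sets.
\item For a.e.\ $t>0$,
\[
\int_\T\rho_\ep|u_\ep-u|^2dx\to0,\qquad\|\pi_\ep(\rho_\ep)-\pi\|_{L^\infty(\T)}\to0 .
\]
\item For small $\ep$ and a.e.\ $t>0$,
\[
\|\sqrt{\rho_\ep}\,u_\ep\|_{L^2(\T)}+\|\pi_\ep(\rho_\ep)\|_{L^\infty(\T)}\le C(1+1/t).
\]
The term $1/t$ can be dropped if $\rho_\ep^0w_\ep^0=\rho_\ep^0u_\ep^0+\px\pi_\ep(\rho_\ep^0)$ with $\sqrt{\rho_\ep^0}\,u_\ep^0$ bounded in $L^2(\T)$.
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with \cite{CNPZ}]
The hypotheses of the convergence theorem in \cite{CNPZ} imply those of Theorem~\ref{thm:limit}, including the last one. Indeed, they make $\pi_\ep(\rho_\ep^0)$ converge uniformly to some $\pi^0\in H^1$ with $(1-\rho^0)\pi^0=0$, and one takes $w^0=u^0+\px\pi^0$. Part (3) then gives $\rho_\ep\le1-c\,\ep^{1/\beta}$ for all times, in place of $1-c\,\ep^{1/(\beta-1)}$. By part (2), the exponent $1/\beta$ is optimal whenever $\pi\not\equiv0$. If $\sqrt{\rho_\ep^0}\,w_\ep^0$ is also bounded in $L^2$, then $\px\pi_\ep(\rho_\ep)=\rho_\ep(w_\ep-u_\ep)$ is bounded in $L^\infty_tL^2_x$. We neither use nor claim a one-sided Lipschitz bound for $\ep>0$; see Remark~\ref{rmk:vac}.
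\end{rmk}

\begin{rmk}[Scope]
The condition $M<L$ is necessary for uniqueness: if $\rho\equiv1$, any nonnegative function of time can be added to $\pi$. The upper bounds on the error, however, are uniform as $M\to L$. We do not know whether the velocity estimate is optimal for $\beta\le1$, and we give no rate for \eqref{law:lub}.
\end{rmk}

\section{Proof of Theorem \ref{thm:wp}, existence and uniqueness}\label{Sec:wp}
\subsection{The mass coordinate}
Fix the law and the mass, and let $G=L-M$. Put $\I=\R$ for a non-degenerate soft law, and $\I=[0,\infty)$ otherwise. For the hard law let $\sigma\equiv0$. For a soft law let
\[
\sigma(r)=M\Big(\frac1{\pi_\ep^{-1}(Mr)}-1\Big),\qquad r\in\I .
\]
This function decreases strictly from $+\infty$ to $0$, with $\sigma(0)=+\infty$ in the degenerate case.

Let $H=L^2(\R/\Z)$ and $H^1=H^1(\R/\Z)$. We identify the affine space $Gm+H$ with $H$. Let $K$ be its closed convex subset of nondecreasing functions. For $Y\in Gm+H$ we write $s=\pmm Y$, and $\la s,\cdot\ra$ denotes the pairing over one period. If $Y\in K$, then $s$ is a nonnegative measure of mass $G$ per period. We shall often use that
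\begin{equation}\label{eq:osc}
\|Y-\tilde Y\|_{L^\infty}\le G\qquad\text{if }Y,\tilde Y\in K\text{ and }\int_0^1(Y-\tilde Y)\,dm=0 .
\end{equation}

A pair $(Y,\Pi)\in K\times H^1$ is \emph{admissible} if $\Pi$ takes values in $\I$ and
\[
s=\sigma(\Pi)\,dm+\mu,\qquad\text{where $\mu\ge0$ is concentrated on }\{\Pi\in\partial\I\}.
\]
For a degenerate law this forces $\Pi>0$ almost everywhere. For the hard law it says that $\Pi\ge0$ and $\la s,\Pi\ra=0$.

\begin{lem}\label{lem:Pi}
In an admissible pair, $\Pi$ is a Borel function of $\pmm\Pi$. It takes the value $0$ or, for a soft law, the value $\pi_\ep(M/L)/M$.
\end{lem}
\begin{proof}
Write $\Pi=Q+c$ with $\min Q=0$. We have $\int\sigma(\Pi)\le G$. If $c\notin\partial\I$, then $\mu=0$ and equality holds. This is impossible for the hard law. For a soft law it gives a point where $\sigma(\Pi)=G$, that is $M\Pi=\pi_\ep(M/L)$. In all cases $c=\min\{c'\in\I:\int\sigma(Q+c')\le G\}$. By Fatou's lemma this is a lower semicontinuous function of $Q\in C^0$.
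\end{proof}

\begin{lem}\label{lem:EL}
The formulas $Y=X-Mm$ and $\Pi=\pi(t,X)/M$ define a bijection between finite energy solutions and curves $Y\in C([0,\infty);K)$ such that $U=\pt Y\in L^2_{loc}((0,\infty);H)$, $Y(0)=Y^0:=X^0-Mm$, and
\begin{equation}\label{eq:lag}
\pt Y+\pmm\Pi=W,\qquad(Y,\Pi)\text{ admissible},\qquad\text{for a.e. }t>0 .
\end{equation}
\end{lem}
\begin{proof}
Consider a finite energy solution.

\emph{Step 1: the change of variables.} The continuity equation determines $F\in H^1_{loc}((0,\infty)\times\R)$ up to a constant. This function is continuous, nondecreasing and $1/M$-Lipschitz in $x$, and $F(t,x+L)=F(t,x)+1$. Since $\int\rho u=\int\rho w$ is constant in time, $\int_0^LF\,dx$ is affine in $t$. Hence $F(t,\cdot)$ converges uniformly as $t\to0$, and the constant can be fixed as in \eqref{df:FX}. It follows that $Y\in C([0,\infty);K)$ and $F(t,X(t,m))=m$. Moreover $X(t)$ pushes $M\,dm$ forward to $\rho(t)\,dx$.

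\emph{Step 2: the desired velocity.} Test the second equation of \eqref{eq:AR} with $\chi(t)\theta(F)$, where $\chi\in C_c^\infty(0,\infty)$ and $\theta\in C^\infty(\R/\Z)$. This is justified by mollifying $F$, because $\rho w$ and $\pt F$ lie in $L^2_{loc}$, $\rho uw$ lies in $L^1_{loc}$, and $\px F$ is bounded. Since $\rho w(\pt F+u\px F)=0$, the quantity
\[
\int_\T\rho w\,\theta(F)\,dx=M\int_0^1w(t,X(t,m))\,\theta(m)\,dm
\]
does not depend on time. So $w(t,X(t,\cdot))$ is a fixed element of $H$. The initial condition and the injectivity of $X^0$ show that it equals $W$.

\emph{Step 3: the trajectories.} Let $\vartheta'=\theta\in C_c^\infty(\R)$. Then $\int\theta X\,dm=\int x\,\px\vartheta(F)\,dx$. Integrating by parts the difference of this identity at two times, we obtain
\[
\Big[\int_\R\theta X\,dm\Big]_t^{t'}=-\int_t^{t'}\!\!\int_\R\theta(F)\,\pt F\,dx\,d\tau=\int_t^{t'}\!\!\int_\R\theta\,U\,dm\,d\tau .
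\]
Hence $\pt Y=U$.

\emph{Step 4: the law.} For a.e.\ $t$ we have $\px\pi=\rho(w-u)$. Integration between $X(m_1)$ and $X(m_2)$ gives $\Pi\in H^1$ and $\pmm\Pi=W-U$. Also $\pi=M\Pi(F)$, because $\pi$ is constant on each interval where $F$ is. The map $F$ pushes $\rho\,dx/M$ to $dm$ and $dx$ to $\pmm X$, so it pushes $(1-\rho)\,dx$ to $s$. Wherever $\pi/M\notin\partial\I$, the law reads $1-\rho=\sigma(\pi/M)\rho/M$. Therefore $s=\sigma(\Pi)\,dm$ on $\{\Pi\notin\partial\I\}$. For a degenerate law the set $\{\Pi=0\}$ is negligible, since $\rho=0$ where $\pi=0$. So $(Y,\Pi)$ is admissible.

\emph{Step 5: the converse.} Given $Y$, let $F$ be the inverse of $X=Y+Mm$. Since $\pmm X\ge M$, the function $\rho=M\px F$ takes values in $[0,1]$. Put $u=U(t,F)$, $w=W(F)$ and $\pi=M\Pi(t,F)$. By Lemma~\ref{lem:Pi}, $\pi$ is measurable and locally integrable. For a test function $\zeta$, differentiating $\int_0^1\zeta(t,X)\,dm$ and $\int_0^1\zeta(t,X)W\,dm$ in time gives the two conservation laws. The chain rule gives $\px\pi=\rho(w-u)$, and the continuity of $Y$ gives the initial condition. On the open set $\{\Pi\notin\partial\I\}$ the map $X$ is $C^1$, with derivative $M+\sigma(\Pi)$. On the image of this set $\rho=M/(M+\sigma(\pi/M))$, which is the law. Elsewhere $\pi=0$, and for a degenerate law this remaining set carries no mass.
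\end{proof}

\subsection{The gradient flow}
Let $AY=\{\pmm\Pi:(Y,\Pi)\text{ admissible}\}$, so that \eqref{eq:lag} reads $\pt Y+AY\ni W$. Let $\Sigma$ be a primitive of $\sigma$. It is concave on $\I$, possibly with $\Sigma(0)=-\infty$. Define
\[
E(Y)=\sup\Big\{\int_0^1\Sigma(\Pi)\,dm-\la s,\Pi\ra:\ \Pi\in H^1\text{ with values in }\I\Big\}.
\]
As a supremum of continuous affine functions, $E$ is convex and lower semicontinuous on $Gm+H$.

\begin{lem}\label{lem:max}
We have $A=\partial E$, and the closure of the domain of $E$ is $K$.
\end{lem}
\begin{proof}
Let $(Y,\Pi)$ be admissible. For any competitor $\tilde\Pi$, concavity and the sign of $\mu$ give
\[
\int\big(\Sigma(\tilde\Pi)-\Sigma(\Pi)\big)\le\int\sigma(\Pi)(\tilde\Pi-\Pi)\le\la s,\tilde\Pi-\Pi\ra .
\]
So the supremum defining $E(Y)$ is finite and attained at $\Pi$. Using $\Pi$ as a competitor for any other $\tilde Y$, we get $E(\tilde Y)\ge E(Y)+\la\pmm\Pi,\tilde Y-Y\ra$. Thus $A\subset\partial E$.

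Equality follows once $I+A$ is shown to be onto. Given $f\in Gm+H$, minimize
\[
J(\Pi)=\frac12\|\pmm\Pi\|^2+\la\pmm f,\Pi\ra-\int\Sigma(\Pi)
\]
over $\Pi\in H^1$ with values in $\I$. We have $\Sigma(r)\le Gr-\frac G2|r|+C$ on $\I$, so $J$ is coercive. It is weakly lower semicontinuous by Fatou's lemma. Let $\Pi$ be a minimizer and set $Y=f-\pmm\Pi$. Vary $\Pi$ in a smooth direction $\zeta\ge0$. By monotone convergence, $\la s,\zeta\ra\ge\int\sigma(\Pi)\zeta$. So $\sigma(\Pi)$ is integrable and $\mu=s-\sigma(\Pi)$ is a nonnegative measure. Variations of both signs are allowed in $\{\Pi\notin\partial\I\}$, so $\mu$ vanishes there. Hence $(Y,\Pi)$ is admissible and $f\in Y+AY$.

Finally, the domains of $E$ and $\partial E$ have the same closure, and $D(A)\subset K$. Conversely, $E$ is finite at every smooth $Y$ with $\pmm Y>0$, and these functions are dense in $K$.
\end{proof}

We apply to $\mathcal E(Y)=E(Y)-\la W,Y\ra$ the following result \cite[Theorems 3.1 and 3.2]{Br}. Let $\mathcal E$ be proper, convex and lower semicontinuous on a Hilbert space, and let $Y^0$ lie in the closure of its domain. Then there is a continuous curve $Y$ starting at $Y^0$, locally Lipschitz for $t>0$, whose right derivative $U(t)$ exists and belongs to $-\partial\mathcal E(Y(t))$ for all $t>0$. The function $U$ is right continuous, $\|U\|$ is nonincreasing, and $\mathcal E(Y(t))-\mathcal E(Y(t'))=\int_t^{t'}\|U\|^2$ for $0<t<t'$. If $\partial\mathcal E(Y^0)\neq\emptyset$, all this holds at $t=0$ too, and $-U(0)$ is the element of least norm of $\partial\mathcal E(Y^0)$.

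This gives a solution of \eqref{eq:lag}. Since $A$ is monotone, the distance between two solutions with the same $W$ is nonincreasing. So the solution is unique, on any time interval starting at $0$. With Lemmas~\ref{lem:Pi} and~\ref{lem:EL}, the first assertion of Theorem~\ref{thm:wp} follows.

We record some consequences. By convexity,
\begin{equation}\label{eq:gf1}
\la U(t),Y(t')-Y(t)\ra\ge\int_t^{t'}\|U\|^2d\tau,\qquad0<t<t' .
\end{equation}
The left side equals $-\frac12\frac d{dt}\|Y(t')-Y(t)\|^2$. Integrating in $t$ and using the monotonicity of $\|U\|$, we get for $0\le t<t'$
\begin{equation}\label{eq:gf2}
\int_t^{t'}(\tau-t)\|U\|^2d\tau\le\frac12\|Y(t')-Y(t)\|^2,\qquad\|U(t')\|\le\frac{\|Y(t')-Y(t)\|}{t'-t}.
\end{equation}

\subsection{The hard law}\label{Sec:hard}
The construction below is that of \cite{NS,PW}, adapted to the torus. Let $\Psi^f(t,m)=\int_0^m(Y^0+tW)$. Let $\Psi(t,\cdot)$ be its convex envelope on $\R$, and put
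\[
\Phi=\Psi^f-\Psi\ge0,\qquad Y=\pmm\Psi=Y^0+tW-\pmm\Phi,\qquad\Oc_t=\{m:\Phi(t,m)>0\}.
\]
Since $\Psi^f(t,m+1)-\Psi^f(t,m)$ is affine in $m$, the function $\Phi$ is periodic. It vanishes at the minimum points of $\Psi^f$. So the components of $\Oc_t$, which we call \emph{blocks}, have length at most $1$. On each block $Y(t)$ is constant, so $\la s,\Phi\ra=0$. As an infimum of chords, $\Psi$ is concave in $t$. Therefore $\Phi$ is convex in $t$. Since $\Phi\ge0=\Phi(0,\cdot)$, it is nondecreasing in $t$, and so is $\Oc_t$.

For two times $t,t'$, with primes denoting values at $t'$,
\[
\|Y-Y'\|^2=(t-t')\la W,Y-Y'\ra-\la s,\Phi'\ra-\la s',\Phi\ra\le|t-t'|\,\|W\|\,\|Y-Y'\| .
\]
Hence $Y$ is Lipschitz in time with values in $H$. Since $\min\Phi=0$, the function $\Phi$ is Lipschitz with values in $H^1$. At a time of differentiability, $\Pi=\pt\Phi$ is nonnegative. It vanishes outside $\Oc_t$, because $\Phi$ vanishes there at all earlier times. So $(Y,\Pi)$ solves \eqref{eq:lag}, and (1) is proved.

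Let $\Pc_t$ be the operator that averages a function over each block and leaves it unchanged outside $\Oc_t$. On $H$ these are orthogonal projections with decreasing ranges. The functions $Y(t)$ and $U(t)$ are constant on the blocks of $\Oc_t$, while $\Pc_t\pmm\Phi=\Pc_t\pmm\Pi=0$. Thus, for a.e.\ $t$,
\begin{equation}\label{eq:proj}
U(t)=\Pc_tW,\qquad tU(t)=Y(t)-\Pc_tY^0 .
\end{equation}
The function $\Xi=Mm+\Pc_tY^0$ is nondecreasing in $m$. So $u=(x-\Xi(t,F(t,x)))/t$ is a periodic representative of the velocity with $\px u\le1/t$. This is (2).

For (3), take an increasing sequence $(t_j)$ of differentiability times, and write $X_j=X(t_j)$, and so on. The function $q_j=\Pi_j-\Pi_{j-1}$ is nonnegative by convexity of $\Phi$ in $t$. It vanishes outside $\Oc_{t_j}$, and $\pmm q_j=U_{j-1}-U_j$. On each block of $\Oc_{t_j}$, $U_j$ is constant and $\pmm X_j=M$. For a test function $\zeta\ge0$, convexity of $S$ and an integration by parts on each block give
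\[
\int_0^1\zeta(t_j,X_j)\big(S(U_j)-S(U_{j-1})\big)\,dm\le M\int_0^1\px\zeta(t_j,X_j)\,S'(U_j)\,q_j\,dm,
\]
with equality if $S(v)=v$. Sum over $j$ and let the mesh tend to zero. After summation by parts, the left side tends to $-\iint S(U)(\pt\zeta+U\px\zeta)(t,X)\,dm\,dt$. The nonnegative measures $M^2\sum_j\delta_{t_j}\otimes(X_j)_\#(q_j\,dm)$ are locally bounded, so a subsequence converges to some $P$. Along a further subsequence, the same measures with the weights $S'(U_j)$ converge to some $\Lambda_S$, and $|\Lambda_S|\le\mathrm{Lip}(S)P$. This gives (3) and completes the proof of Theorem~\ref{thm:wp}.

\section{Estimates uniform in the data}\label{Sec:rate}
In this section the soft law is degenerate and $\sigma$ is the associated function. We denote by $(Y_\ep,\Pi_\ep)$ the soft solution, and by $(Y,\Pi,\Phi)$ the hard solution with the same datum.

\subsection{A comparison principle}
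\begin{lem}\label{lem:Phi}
The function $\Phi_\ep(t)=\int_0^t\Pi_\ep\,d\tau$ belongs to $C([0,\infty);H^1)$, and $Y_\ep=Y^0+tW-\pmm\Phi_\ep$.
\end{lem}
\begin{proof}
Let $y=Y_\ep-Gm$ and choose $r_0$ with $\sigma(r_0)=G/2$. Splitting the period according to whether $\Pi_\ep>r_0$, we find
\[
\frac12\frac d{dt}\|y\|^2=\la W,y\ra+\la s_\ep,\Pi_\ep\ra-G\int\Pi_\ep\le\la W,y\ra+r_0G-\frac G2\int\Pi_\ep .
\]
So $\Pi_\ep\ge0$ is integrable on $(0,T)\times(0,1)$. Now integrate \eqref{eq:lag} from $t_0$ to $t$ and let $t_0\to0$.
\end{proof}

Consider functions $B\in C([0,T];C[0,1])$ that are locally Lipschitz on $(0,T]$ and differentiable at a.e.\ $t$, as maps into $C[0,1]$. We call $B$ a \emph{subsolution} if, for a.e.\ $t$,
\[
-\pmm^2B\le\sigma(\pt B)\quad\text{in the open set }\{m\in(0,1):\pt B>0\}.
\]
We call it a \emph{supersolution} if, for a.e.\ $t$, we have $\pt B\ge0$ and $-\pmm^2B\ge\sigma(\pt B)$ in $(0,1)$. Both inequalities are understood in the sense of distributions.

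\begin{lem}\label{lem:comp}
If a subsolution $\underline B$ lies below a supersolution $\overline B$ at $t=0$ and at $m=0,1$, then $\underline B\le\overline B$ everywhere.
\end{lem}
\begin{proof}
Let $N=\underline B-\overline B$ and $n(t)=\max_mN(t,m)$. The function $n$ is continuous, and locally Lipschitz for $t>0$. For a.e.\ $t$ with $n(t)>0$, the maximum is attained at an interior point $m_0$, and $n'(t)=\pt N(t,m_0)$. Suppose that this number is positive. Then $\pt\underline B>\pt\overline B\ge0$ near $m_0$, and there
\[
\pmm^2N\ge\sigma(\pt\overline B)-\sigma(\pt\underline B)>0 .
\]
This is impossible at a maximum. Hence $n'\le0$ a.e.\ on $\{n>0\}$, and $n\le0$.
\end{proof}

The next proposition is the key estimate. It turns a barrier for the potentials into a bound on the trajectories.

\begin{prop}\label{prop:key}
Let $B$ be a supersolution on $[0,T]$ with $B(0,\cdot)\ge0$ and $B(t,0)=B(t,1)=0$. Then, for every datum,
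\[
\|X_\ep(T)-X(T)\|_{L^\infty}\le\Gamma:=\|\pmm B(T)\|_{L^\infty}.
\]
\end{prop}
\begin{proof}
Put $Z=\Phi_\ep-\Phi$. Then
\[
X_\ep-X=-\pmm Z,\qquad-\pmm^2Z=s_\ep-s,\qquad\pt Z=\Pi_\ep-\Pi\le\Pi_\ep .
\]
Where $\pt Z>0$ we have $\Pi_\ep>0$, and so $-\pmm^2Z\le\sigma(\Pi_\ep)\le\sigma(\pt Z)$. Thus $Z$ is a subsolution on every interval of length one.

Let $a\notin\Oc_T$. Since $\Phi\ge0$, $\Pi_\ep\ge0$ and $\Phi(T,a)=0$, we have for $t\le T$
\[
Z(t,a+1)=Z(t,a)\le\Phi_\ep(t,a)\le\Phi_\ep(T,a)=Z(T,a).
\]
Also $Z(0,\cdot)=0\le Z(T,a)$. Lemma~\ref{lem:comp} gives $Z(T,a+m)\le Z(T,a)+B(T,m)$ for $m\in[0,1]$. By periodicity,
\begin{equation}\label{eq:cone}
Z(T,m)\le Z(T,a)+\Gamma|m-a|\qquad\text{for all }m\in\R,\ a\notin\Oc_T .
\end{equation}
Hence $|\pmm Z(T)|\le\Gamma$ at every point of differentiability outside $\Oc_T$. On a block $(a,a')$ of $\Oc_T$ we have $s=0$, so $Z(T)$ is concave there. Applying \eqref{eq:cone} at $a$ and at $a'$, we obtain
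\[
-\Gamma\le\pmm Z(T,a'-)\le\pmm Z(T,m)\le\pmm Z(T,a+)\le\Gamma\qquad\text{for a.e. }m\in(a,a'). \qedhere
\]
\end{proof}

\subsection{The block at rest}\label{Sec:block}
We now assume \eqref{hyp:fs}. It means that $\sigma$ is integrable at $0$, and we normalize $\Sigma(r)=\int_0^r\sigma$.

\begin{lem}\label{lem:b}
For each $T>0$ there is a concave $b\in C^1[0,1]$, symmetric about $1/2$, with $b(0)=b(1)=0$ and $-b''=\sigma(b/T)$ in $(0,1)$. The numbers $h=b(1/2)$ and $\omega=b'(0)$ satisfy
\begin{equation}\label{eq:hw}
\omega^2=2T\,\Sigma(h/T),\qquad\frac18\sigma(h/T)\le h\le\frac\omega2 .
\end{equation}
\end{lem}
\begin{proof}
The equation conserves $\frac12b'^2+T\Sigma(b/T)$. The solution with maximum $h$ therefore reaches zero at the distance
\[
\ell(h)=\int_0^h\big[2T\Sigma(h/T)-2T\Sigma(z/T)\big]^{-1/2}dz
\]
from its maximum point. The bracket lies between $2\sigma(h/T)(h-z)$ and $2T\Sigma(h/T)$. So $\ell$ is continuous and
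\[
\frac h{\sqrt{2T\Sigma(h/T)}}\le\ell(h)\le\sqrt{\frac{2h}{\sigma(h/T)}} .
\]
Thus $\ell(0+)=0$ and $\ell(\infty)=\infty$. Choose $h$ with $\ell(h)=1/2$. Then \eqref{eq:hw} follows from the conservation law and the last display.
\end{proof}

On $[0,T]$ the function $(1+t/T)b$ is a supersolution and $(t/T)b$ is a subsolution. Using the first one in Proposition~\ref{prop:key}, we get $|X_\ep-X|\le2\omega$ on $[0,T]$ for every datum.

Take the block at rest on a torus so long that $G>4\omega$; note that $\sigma$ and $\omega$ do not depend on $L$. Here $Y=Y^0$ vanishes on $(0,1)$ and jumps by $G$ at the integers. So $Y_\ep(t)$ still jumps at the integers for $t\le T$, and admissibility forces $\Pi_\ep(t,0)=0$. Let $B^*$ be the restriction of $\Phi_\ep$ to $[0,1]$. It vanishes at $t=0$ and at $m=0,1$, and $Y_\ep=-\pmm B^*$ on $(0,1)$. By admissibility it is both a subsolution and a supersolution.

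By Lemma~\ref{lem:comp} these properties determine $B^*$. So it does not depend on $L$ or $T$, and it is symmetric about $m=1/2$. It is also concave in $m$ and nondecreasing in $t$. The edges of the block are at $-R_\ep(t)$ and $M+R_\ep(t)$, where
\[
R_\ep(t)=\pmm B^*(t,0+)=\|\pmm B^*(t)\|_{L^\infty},
\]
and $R_\ep$ is nondecreasing. Comparison with $(t/T)b$ gives $B^*(T)\ge b$. Altogether,
\begin{equation}\label{eq:Rw}
\omega\le R_\ep(T)\le2\omega,\qquad B^*(T,1/2)\ge h .
\end{equation}

Proposition~\ref{prop:key} with $B=B^*$ now proves \eqref{est:X}. Return to the original torus and suppose that $2R_\ep(T)\le G$. For $t\le T$, the function $-\pmm B^*$ extends to an element of $K$, which forms an admissible pair with $\pt B^*$. By uniqueness it is the solution issued from the block at rest. Its support contains a point at distance $R_\ep(T)$ from $[0,M]$, so equality holds in \eqref{est:X}. For later use, we test against the $1$-Lipschitz function $\mathrm{dist}(\cdot,M/2)$ and get
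\begin{equation}\label{eq:d1}
d_1(\rho_\ep(T),\rho(T))\ge\int_0^1|\pmm B^*(T,m)|\,dm=2B^*(T,1/2)\ge2h .
\end{equation}

\begin{rmk}\label{rmk:vac}
For the law \eqref{law:power}, vacuum can appear at a positive time. Take $\rho^0\equiv M/L$ and $W=\frac12-m$ on $(0,1)$. Then $U_\ep(t)\to W$ as $t\to0$, so the oscillation of $\Pi_\ep(t)$ tends to $0$. Since $\int\sigma(\Pi_\ep)\le G$, the density is bounded below for small $t$. On the other hand $Y=Y^0+tW$ for $t\le G$, so $X(G)$ has a jump of size $G$. By \eqref{est:X}, $X_\ep(G)$ also has a jump when $\ep$ is small. This rules out any bound $\px u_\ep\le C_\ep(t)$ with $C_\ep\in L^1_{loc}(0,\infty)$.
\end{rmk}

\subsection{The velocities}
\begin{lem}\label{lem:BV}
For $0\le t_0<\dots<t_n$ we have $\sum_j\|\Pc_{t_j}Y^0-\Pc_{t_{j-1}}Y^0\|_{L^1(0,1)}\le2G$.
\end{lem}
\begin{proof}
Up to a constant, $Y^0$ is the superposition of the staircases $f_c(m)=\lfloor m-c\rfloor$, $c\in[0,1)$, with respect to the measure $\pmm Y^0$ of mass $G$. It suffices to prove the bound with $f_c$ in place of $Y^0$ and $2$ in place of $2G$.

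Let $I_j$ be the block of $\Oc_{t_j}$ that contains $c$, or the empty set if there is none. These intervals increase with $j$. The periodic function $g=\Pc_{t_j}f_c-\Pc_{t_{j-1}}f_c$ vanishes outside $I_j+\Z$. On $I_j$ it has mean zero and $|g|\le1$, and it is constant on $I_{j-1}$. Hence
\[
\int_{I_{j-1}}|g|=\Big|\int_{I_j\setminus I_{j-1}}g\,\Big|\le|I_j\setminus I_{j-1}|,
\]
so that $\|g\|_{L^1(0,1)}\le2|I_j\setminus I_{j-1}|$. Sum over $j$ and use $|I_n|\le1$.
\end{proof}

\begin{proof}[Proof of \eqref{est:U}]
Adding a constant to $W$ translates both solutions in the same way, so we assume $\int W=0$. Put $D=Y_\ep-Y$ and $V(t)=Y(t)-\Pc_tY^0$, so that $V=tU$ by \eqref{eq:proj}. By \eqref{eq:osc}, the functions $V$, $Y-Y^0$ and $Y_\ep-Y^0$ are bounded by $G$. By \eqref{est:X}, $|D(t)|\le R_\ep(t)$. We write
\[
t\|U_\ep-U\|^2=t\big(\|U_\ep\|^2-\|U\|^2\big)-2\la V,\pt D\ra .
\]
By \eqref{eq:proj}, $\la U(t),U(t')\ra=\|U(t')\|^2$ for $t<t'$. Hence $\int_0^Tt\|U\|^2dt=\frac12\|Y(T)-Y^0\|^2$. Together with \eqref{eq:gf2} for the soft solution, this gives
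\[
\int_0^Tt\big(\|U_\ep\|^2-\|U\|^2\big)dt\le\frac12\big\la D(T),Y_\ep(T)+Y(T)-2Y^0\big\ra\le GR_\ep(T).
\]
Now fix $t_0>0$. By Lemma~\ref{lem:BV}, the bounded function $V$ is continuous in $H$ outside a countable set of times. So $\int_{t_0}^T\la V,\pt D\ra\,dt$ is the limit, along partitions of $[t_0,T]$, of
\[
\sum_j\la V(t_{j-1}),D(t_j)-D(t_{j-1})\ra=\Big[\la V,D\ra\Big]_{t_0}^T-\sum_j\la V(t_j)-V(t_{j-1}),D(t_j)\ra .
\]
In the last sum, the increments of $\Pc_tY^0$ contribute at most $2GR_\ep(T)$, by Lemma~\ref{lem:BV}. The contribution of the increments of $Y$ tends to $\int_{t_0}^T\la U,D\ra\,dt$, and $|U|\le G/t$. Therefore
\[
\Big|\int_{t_0}^T\la V,\pt D\ra\,dt\Big|\le3GR_\ep(T)+G\|D(t_0)\|+G\int_0^TR_\ep(t)\frac{dt}t .
\]
Letting $t_0\to0$ yields \eqref{est:U}. Theorem~\ref{thm:ext} is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
For the law \eqref{law:power} we have $\pi_\ep=\ep\pi_1$, with $\pi_1(\rho)\sim(1-\rho)^{-\beta}$ as $\rho\to1$. Put $\hat\sigma(z)=1/\pi_1^{-1}(z)-1$ and $\hat\Sigma(z)=\int_0^z\hat\sigma$. As $z\to\infty$ we have $\hat\sigma(z)\sim z^{-1/\beta}$. So $\hat\Sigma(z)$ is comparable to $z^{1-1/\beta}$, to $\log z$, or to $1$, according as $\beta>1$, $\beta=1$ or $\beta<1$. With $\tau=\ep T$ and $z=Mh/\tau$, \eqref{eq:hw} gives
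\begin{equation}\label{eq:z}
\omega^2=2\tau\hat\Sigma(z),\qquad z\le\frac{L\omega}{2\tau},\qquad\frac z{\hat\sigma(z)}\ge\frac{M^2}{8\tau}.
\end{equation}

\emph{Upper bounds.} For $\beta>1$, \eqref{eq:z} yields $\omega^2\le C\tau+C\tau^{1/\beta}\omega^{1-1/\beta}$, hence $\omega\le C\tau^{1/(\beta+1)}$. For $\beta=1$ it yields $\omega^2\le C\tau\log(2+\omega/\tau)$. This implies first $\omega\le C$, and then $\omega^2\le C\tau\log(1/\tau)$. For $\beta<1$ it yields $\omega^2\le C\tau$. By \eqref{eq:Rw}, $R_\ep(T)\le C\delta_\beta(\ep T)$ in all cases. Since $\int_0^\tau\delta_\beta(t)\,dt/t\le C\delta_\beta(\tau)$, part (1) follows from Theorem~\ref{thm:ext}.

\emph{Lower bounds for the density.} For small $\tau$, the last inequality in \eqref{eq:z} gives $z\ge c\,\tau^{-\beta/(\beta+1)}$. Hence
\begin{equation}\label{eq:low}
h\ge c\,\tau^{\frac1{\beta+1}},\qquad\omega^2=2\tau\hat\Sigma(z)\ge c\,\delta_\beta(\tau)^2 .
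\end{equation}
The statements about the block at rest follow from \eqref{eq:Rw}, \eqref{eq:d1} and the case of equality in \eqref{est:X}.

\emph{Lower bound for the velocity.} Let $\beta>1$ and $a=G/4$. Take two blocks of density $1$, on $(-a-M/2,-a)$ and on $(a,a+M/2)$, with desired velocities $a/T$ and $-a/T$ respectively. Under the hard law they translate and meet at time $T$, and $Y(T)=0$ on $(-\frac12,\frac12)$. By uniqueness $Y_\ep(T)$ is odd. As it is nondecreasing, $D(T)=Y_\ep(T)-Y(T)\le0$ on $(-\frac12,0)$.

Let $\bar B$ and $\bar R$ be the functions $B^*$ and $R_\ep$ for the mass $M/2$. For small $\tau$ we have $\bar R(T)\le a/2$. Put $t_1=T(1-\bar R(T)/a)\ge T/2$. Up to time $t_1$, two spreading blocks translated with velocities $\pm a/T$ do not overlap. Their sum solves \eqref{eq:AR}, so by uniqueness it is the soft solution. Thus $D(t_1,m)=-(\pmm\bar B)(t_1,2m+1)$ on $(-\frac12,0)$. By \eqref{eq:Rw} and \eqref{eq:low},
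\[
\|D(T)-D(t_1)\|\ge\int_{-1/4}^0D(t_1,m)\,dm=\frac12\bar B(t_1,1/2)\ge c\,\delta_\beta(\tau).
\]
Since $T-t_1\le CT\delta_\beta(\tau)$, the Cauchy-Schwarz inequality gives
\[
\int_{t_1}^Tt\|\pt D\|^2dt\ge\frac T2\,\frac{\|D(T)-D(t_1)\|^2}{T-t_1}\ge c\,\delta_\beta(\tau).
\]
This completes part (2).

\emph{The artificial viscosity.} Tildes now refer to the law \eqref{law:reg}. Put $k=\ep/(\alpha M)$. From $\pi_\ep\le\widetilde\pi_\ep\le\pi_\ep+\ep/\alpha$ we get $\sigma(r)\le\widetilde\sigma(r)$ and $\widetilde\sigma(r+k)\le\sigma(r)$. By admissibility, $\widetilde s_\ep\le s_\ep$ on $\{\widetilde\Pi_\ep>\Pi_\ep+k\}$, and $\widetilde s_\ep\ge s_\ep$ on $\{\widetilde\Pi_\ep<\Pi_\ep\}$. Elsewhere $0\le\widetilde\Pi_\ep-\Pi_\ep\le k$. Therefore
\[
\frac12\frac d{dt}\|\widetilde Y_\ep-Y_\ep\|^2=\la\widetilde s_\ep-s_\ep,\widetilde\Pi_\ep-\Pi_\ep\ra\le kG,
\]
which is the estimate in part (3). Finally $\sqrt\tau=O(\delta_\beta(\tau))$ for all $\beta$, and $\sqrt\tau=o(\delta_\beta(\tau))$ for $\beta>1$. The last assertion thus follows from parts (1) and (2). \qed

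\section{Passage to the limit $\ep\to0$}\label{Sec:limit}
We prove Theorem~\ref{thm:limit}, arguing along an arbitrary sequence $\ep\to0$. The masses satisfy $M_\ep\to M\in(0,L)$, and so $\pi_\ep(M_\ep/L)\to0$. The hypothesis on the laws gives $\sigma_\ep(r)\to0$ for $r>0$. For non-degenerate laws it also gives $\sigma_\ep(r)\to\infty$ for $r<0$.

\begin{lem}\label{lem:closed}
Let $(Y_\ep,\Pi_\ep)$ be admissible for the law $\pi_\ep$ and the mass $M_\ep$. Suppose that $Y_\ep\to Y$ in $L^2(0,1)$ and that $\Pi_\ep-\Pi_\ep(0)$ converges uniformly to an element of $H^1$. Then $\Pi_\ep$ converges uniformly to some $\Pi$, and $(Y,\Pi)$ is admissible for the hard law.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Pi} the numbers $\Pi_\ep(0)$ are bounded. Let $\Pi$ be a uniform limit of a subsequence. If $\Pi<0$ on an interval, then $\int\sigma_\ep(\Pi_\ep)\to\infty$, whereas this integral is at most $L$. So $\Pi\ge0$. On compact subsets of $\{\Pi>0\}$ we have $s_\ep=\sigma_\ep(\Pi_\ep)\to0$ uniformly, so $s=0$ there. Thus $(Y,\Pi)$ is admissible. By Lemma~\ref{lem:Pi}, $\Pi$ does not depend on the subsequence.
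\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{The data.} Weak convergence in $L^1$ implies uniform convergence of primitives. So $F_\ep^0\to F^0$ locally uniformly, and $Y_\ep^0\to Y^0$ in $L^2(0,1)$. Moreover
\[
\int_0^{F_\ep^0(x)}W_\ep\,dm=\frac1{M_\ep}\int_0^x\rho_\ep^0w_\ep^0\ \longrightarrow\ \frac1M\int_0^x\rho^0w^0=\int_0^{F^0(x)}W\,dm
\]
uniformly on $[0,L]$. Since $F_\ep^0$ maps $[0,L]$ onto $[0,1]$, we deduce that
\begin{equation}\label{eq:Wconv}
\int_0^mW_\ep\to\int_0^mW\quad\text{uniformly on }[0,1].
\end{equation}
Also $W_\ep$ is bounded in $L^1(0,1)$.

\emph{The trajectories.} We use \cite[Theorem 3.16]{Br}: if maximal monotone operators $\mathcal A_\ep$, $\mathcal A$ satisfy $(I+\nu\mathcal A_\ep)^{-1}f\to(I+\nu\mathcal A)^{-1}f$ for all $\nu>0$ and all $f$, and if initial data in the closures of their domains converge, then the flows converge uniformly on bounded time intervals. We apply this in $H$ to $A_\ep-W_\ep$, in the variable $y_\ep=Y_\ep-(L-M_\ep)m$.

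Let $y_\ep+\nu(\pmm\Pi_\ep-W_\ep)=f$, with $(Y_\ep,\Pi_\ep)$ admissible. The functions $Y_\ep$ are monotone, with bounded means and bounded increments over a period. So a subsequence converges in $L^2(0,1)$. By \eqref{eq:Wconv}, $\Pi_\ep-\Pi_\ep(0)$ then converges uniformly to an $H^1$ function. By Lemma~\ref{lem:closed}, the limit solves the resolvent equation for the hard law, which has a unique solution. Hence the resolvents converge, and the solutions of \eqref{eq:lag} satisfy
\begin{equation}\label{eq:Yconv}
Y_\ep\to Y\quad\text{in }C([0,T];L^2(0,1))\quad\text{for all }T>0 .
\end{equation}
Since $0\le\rho_\ep\le1$, this proves (1).

\emph{The bounds.} By \eqref{eq:gf2} and \eqref{eq:osc}, $\|U_\ep(t)\|\le|\int_0^1W_\ep|+L/t$. By Lemma~\ref{lem:Pi},
\[
\|\Pi_\ep(t)\|_{L^\infty}\le\frac{|\pi_\ep(M_\ep/L)|}{M_\ep}+\|W_\ep\|_{L^1}+\|U_\ep(t)\| .
\]
Under the additional assumption in (3), Step 4 of Lemma~\ref{lem:EL} applies at $t=0$. It shows that $W_\ep-U_\ep^0\in A_\ep Y_\ep^0$, where $U_\ep^0=u_\ep^0(X_\ep^0)$. Then $\|U_\ep(t)\|\le\|U_\ep^0\|\le C$ for all $t$. This proves (3).

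\emph{The velocities.} Let $t>0$ be a time at which $Y$ is differentiable, and let $0<\eta<t$. By \eqref{eq:gf2} and \eqref{eq:Yconv},
\[
\limsup_{\ep\to0}\|U_\ep(t)\|\le\frac{\|Y(t)-Y(t-\eta)\|}\eta .
\]
Letting $\eta\to0$ gives $\limsup\|U_\ep(t)\|\le\|U(t)\|$. Let $\xi$ be a weak limit point of $U_\ep(t)$. By \eqref{eq:gf1} and the Cauchy-Schwarz inequality,
\[
\la U_\ep(t),Y_\ep(t+\eta)-Y_\ep(t)\ra\ge\frac1\eta\|Y_\ep(t+\eta)-Y_\ep(t)\|^2 .
\]
Let $\ep\to0$, divide by $\eta$, and let $\eta\to0$. We get $\la\xi,U(t)\ra\ge\|U(t)\|^2$. Together with the bound on the norms, this shows that $U_\ep(t)\to U(t)$ strongly in $H$.

The function $u(t,\cdot)$ has bounded variation, so it has at most countably many discontinuities. The map $X(t)$ is injective, and $X_\ep(t)\to X(t)$ almost everywhere. Hence $u(t,X_\ep)\to U$ boundedly almost everywhere, and
\[
\int_\T\rho_\ep|u_\ep-u|^2dx=M_\ep\|U_\ep-u(t,X_\ep)\|^2\to0 .
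\]

\emph{The potentials.} At the same times, $\Pi_\ep(t,m)-\Pi_\ep(t,0)=\int_0^m(W_\ep-U_\ep)$ converges uniformly, by \eqref{eq:Wconv}. Lemmas~\ref{lem:closed} and~\ref{lem:Pi} give $\Pi_\ep(t)\to\Pi(t)$ uniformly. The functions $F_\ep(t)$ are uniformly Lipschitz and their inverses converge, so they converge locally uniformly to $F(t)$. Therefore $\pi_\ep(\rho_\ep)=M_\ep\Pi_\ep(t,F_\ep)$ converges uniformly to $M\Pi(t,F)=\pi$. This proves (2).
\end{proof}

\end{document}
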